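\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title[Complete bifurcation diagrams of reversible Li\'enard systems]
{The Complete Bifurcation Diagram of a Reversible Quintic Li\'enard System
and of Its Analogues of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the reversible Li\'enard system
\[
\dot x=y,\qquad \dot y=a_0x+a_1x^3+a_2x^5+y(b_0x+b_1x^3)
\]
when it has three saddles and two antisaddles. This is the case in which
Cao, Sadri, Tang and Wang left the bifurcation diagram undetermined. We prove
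that, for fixed $(a_0,a_1,a_2)$, the two heteroclinic bifurcation curves meet
at most once in the half-plane $b_1<0$, that they meet transversally, and that
they do meet if and only if $2\sqrt\Delta<-a_1<3\sqrt\Delta$, where
$\Delta=a_1^2-4a_0a_2$. We also decide when each of them meets the Hopf line.
It follows that there are exactly four bifurcation diagrams, selected by
explicit algebraic conditions. The same classification holds for a family of
reversible Li\'enard systems of arbitrary degree. As a further consequence, the
normalized width of the homoclinic loop of the Bogdanov--Takens system is
strictly monotone along the whole saddle-loop curve, and we find its exact
range.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Li\'enard systems $\dot x=y$, $\dot y=-g(x)-f(x)y$ are a standard testing
ground for the second part of Hilbert's sixteenth problem. For $g(x)=x$, the
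bound on the number of limit cycles conjectured by Lins, de Melo and Pugh
\cite{LMP} holds when $\deg f=3$ \cite{LL} and fails when $\deg f\ge5$
\cite{DMD}. A proof for $\deg f=4$ is given in the recent preprint \cite{OAI}.

A bound on the number of limit cycles does not by itself give a bifurcation
diagram. One must also locate the curves of separatrix connections. The
Bogdanov--Takens system
\begin{equation}\label{BT}
\dot x=y,\qquad \dot y=-\mu^2+by+x^2+xy,\qquad \mu>0,
\end{equation}
has at most one limit cycle \cite{Cop,LRW}, and it has a homoclinic loop for
exactly one value $b=b^*(\mu)$ \cite{Per}. Perko's conjectures on this curve
were proved in \cite{GGPT}. When a family has several connection curves, one
also has to count their intersections, and rotated-vector-field theory does
not do this.

This problem arises for the reversible quintic system
\begin{equation}\label{main}
\dot x=y,\qquad \dot y=a_0x+a_1x^3+a_2x^5+y(b_0x+b_1x^3),\qquad a_2\neq0,
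\end{equation}
studied by Cao, Sadri, Tang and Wang \cite{CSTW}. They divide the parameter
space into fifteen regions and list the possible phase portraits. They give the
bifurcation diagram for fixed $(a_0,a_1,a_2)$ in every region except
\[
\Omega_{14}:\qquad a_0>0,\quad a_1<0,\quad a_2>0,\quad
\Delta:=a_1^2-4a_0a_2>0 .
\]
In $\Omega_{14}$ put
\[
r^2:=\frac{-a_1-\sqrt\Delta}{2a_2},\qquad
R^2:=\frac{-a_1+\sqrt\Delta}{2a_2},\qquad
\theta:=-\frac{a_1}{\sqrt\Delta}>1,\qquad \beta:=-b_1 .
\]
The equilibria are the saddles $O=(0,0)$ and $E_4^\pm=(\pm R,0)$ and the
antisaddles $E_3^\pm=(\pm r,0)$. A half-turn of the phase plane changes the
sign of $(b_0,b_1)$, and the line $b_1=0$ is treated in \cite{CSTW}, so we take
$\beta>0$. There are four bifurcation curves:
\begin{itemize}
\item the Hopf line $H_3$, given by $b_0=h(\beta):=r^2\beta$;
\item the curve $OE_4$, given by $b_0=U(\beta)$, on which an orbit in $y>0$
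goes from $O$ to $E_4^+$;
\item the curve $E_4O$, given by $b_0=V(\beta)$, on which an orbit in $y<0$
goes from $E_4^+$ to $O$;
\item the curve $\mathrm{HL}_3$, given by $b_0=\varphi(\beta)$, on which the
limit cycle ends in a separatrix cycle.
\end{itemize}
In \cite{CSTW} the last three functions are written $b_0^{OE_4}$,
$b_0^{E_4O}$ and $\varphi_3$. It is shown there that $\varphi>h$, that
$\varphi$ lies between $U$ and $V$, that $E_4O$ can meet $H_3$ only if
$\theta<2$ and $OE_4$ only if $\theta>2$, and that each does so at most once.
The generic orders of the four values are therefore
\[
\text{(A)}\ V<h<\varphi<U,\quad
\text{(B)}\ h<V<\varphi<U,\quad
\text{(C)}\ h<U<\varphi<V,\quad
\text{(D)}\ U<h<\varphi<V .
\]
For one coefficient triple, an intersection of $OE_4$ and $E_4O$ is found
numerically in \cite{CSTW}. Whether these curves meet for a given triple, and
how many times, is explicitly left open at the end of their discussion of
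$\Omega_{14}$. Our first theorem answers both questions.

\begin{theorem}[Bifurcation diagrams in $\Omega_{14}$]\label{thm-bif}
There are increasing homeomorphisms $\tau_H:(1,3)\to\mathbb R$ and
$\tau_*:(2,3)\to(0,\infty)$, independent of the coefficients, with
$\tau_H(2)=0$ and $\tau_H<\tau_*$ on $(2,3)$, such that the following holds.
Fix $(a_0,a_1,a_2)$ as in $\Omega_{14}$ and, where defined, put
\[
\beta_H:=2a_2\Delta^{-1/4}|\tau_H(\theta)|,\qquad
\beta_*:=2a_2\Delta^{-1/4}\tau_*(\theta).
\]
\begin{itemize}
\item[(i)] If $a_1+2\sqrt\Delta>0$, the order is \textup{(A)} for
$0<\beta<\beta_H$ and \textup{(B)} for $\beta>\beta_H$. At $\beta_H$ one has
$V=h<\varphi<U$.
\item[(ii)] If $a_1+2\sqrt\Delta=0$, the order is \textup{(B)} for all
$\beta>0$.
\item[(iii)] If $a_1+2\sqrt\Delta<0<a_1+3\sqrt\Delta$, the order is
\textup{(D)} for $0<\beta<\beta_H$, \textup{(C)} for $\beta_H<\beta<\beta_*$,
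and \textup{(B)} for $\beta>\beta_*$. At $\beta_H$ one has $U=h<\varphi<V$, and
at $\beta_*$ one has $h<U=\varphi=V$.
\item[(iv)] If $a_1+3\sqrt\Delta\le0$, the order is \textup{(D)} for all
$\beta>0$.
\end{itemize}
The functions $U$ and $V$ are of class $C^1$, and all intersections of $OE_4$,
$E_4O$ and $H_3$ with one another are transversal.
\end{theorem}

The threshold $a_1+3\sqrt\Delta=0$ does not occur in \cite{CSTW}, where the
triples are grouped by the sign of $a_1+2\sqrt\Delta$ alone. To describe the
dynamics, let $\Gamma_O^u$ and $\Gamma_O^s$ be the unstable and stable
separatrices of $O$ that start in $x>0$. Let $\Gamma_4^u$ and $\Gamma_4^s$ be
those of $E_4^+$ that start in $x<R$. We keep the labels $I_{46},\dots,I_{54}$
of \cite{CSTW}.

\begin{theorem}[Global dynamics and parameter partition]\label{thm-dyn}
Fix $(a_0,a_1,a_2)$ as in $\Omega_{14}$ and let $\beta>0$.
\begin{itemize}
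\item[(i)] The half-plane $x>0$ contains a periodic orbit if and only if
$h<b_0<\varphi$. This orbit $C$ is unique, hyperbolic and stable. At
$b_0=\varphi$ there is a homoclinic loop of $O$ around $E_3^+$ if $V<U$, a
homoclinic loop of $E_4^+$ if $U<V$, and a heteroclinic cycle through $O$ and
$E_4^+$ if $U=V$.
\item[(ii)] Periodic orbits meeting the $y$-axis exist if and only if
$V<b_0<U$. They form one periodic annulus, surrounding $E_3^-$, $O$ and
$E_3^+$. Such an annulus occurs for some $(b_0,\beta)$ exactly in cases
\textup{(i)--(iii)} of Theorem~\ref{thm-bif}.
\item[(iii)] Off the four curves, the separatrices have the limit sets listed
below, where $\infty$ means that the half-orbit is unbounded. The last column
lists the cases of Theorem~\ref{thm-bif} in which the region is nonempty. Each
nonempty region is connected.
\end{itemize}
\[
\begin{array}{c|c|cccc|l}
&\text{definition}&\omega(\Gamma_O^u)&\alpha(\Gamma_O^s)&
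\omega(\Gamma_4^u)&\alpha(\Gamma_4^s)&\text{cases}\\ \hline
I_{46}&b_0>\max\{U,V\}&\infty&E_3^+&E_4^-&E_3^+&\text{all}\\
I_{47}&\varphi<b_0<V&\infty&\infty&\infty&E_3^+&\textup{(iii), (iv)}\\
I_{48}&\max\{h,U\}<b_0<\varphi&\infty&\infty&C&\infty&\textup{(iii), (iv)}\\
I_{49}&U<b_0<h&\infty&\infty&E_3^+&\infty&\textup{(iii), (iv)}\\
I_{50}&\varphi<b_0<U&O&E_3^+&E_4^-&E_4^-&\textup{(i), (ii), (iii)}\\
I_{51}&\max\{h,V\}<b_0<\varphi&C&O&E_4^-&E_4^-&\textup{(i), (ii), (iii)}\\
I_{52}&V<b_0<h&E_3^+&O&E_4^-&E_4^-&\textup{(i)}\\
I_{53}&h<b_0<\min\{U,V\}&C&\infty&C&E_4^-&\textup{(i), (ii), (iii)}\\
I_{54}&b_0<\min\{h,U,V\}&E_3^+&\infty&E_3^+&E_4^-&\text{all}
\end{array}
\]
\end{theorem}

The portraits themselves are those of \cite{CSTW}. The new information is which
of them occur for given coefficients, and where. Combined with the diagrams
given there for the other regions, this determines the bifurcation diagram of
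\eqref{main} for every triple $(a_0,a_1,a_2)$ with $a_2\ne0$.

The classification is not special to degree five. Consider
\begin{equation}\label{gen}
\dot x=y,\qquad \dot y=\Phi(x)+y(b_0x^s+b_1x^n),\qquad
\Phi(x)=a_0x^k+a_1x^l+a_2x^m,
\end{equation}
where $k<l<m$ and $s<n$ are odd positive integers, $a_0,a_2>0$, and $\Phi$ has
two positive zeros $r<R$. We name the equilibria as before and put
\[
h(\beta):=r^{n-s}\beta,\qquad I:=\int_0^R\Phi\,dx,\qquad
J:=R^{s+1}\Bigl(\frac{R^{n-s}}{n+1}-\frac{r^{n-s}}{s+1}\Bigr).
\]

\begin{theorem}[Arbitrary degree]\label{thm-gen}
Assume $k\le s$ and $l\le n$. Then system \eqref{gen} has $C^1$ functions $U,V$
and a continuous function $\varphi$ with the meanings given above. Exactly one
of
\[
\textup{(i)}\ I<0,\qquad \textup{(ii)}\ I=0,\qquad
\textup{(iii)}\ I>0\text{ and }J>0,\qquad \textup{(iv)}\ J\le0
\]
holds. The corresponding conclusion of Theorem~\ref{thm-bif} is valid, with
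transversal intersections, for some $\beta_H>0$ in case \textup{(i)} and some
$0<\beta_H<\beta_*$ in case \textup{(iii)}. All assertions of
Theorem~\ref{thm-dyn} hold as well.
\end{theorem}

If $k=s$ or $l=n$, the condition on the exponents is also necessary for these
conclusions to hold for all coefficients; see Remark~\ref{rem-sharp}. Our proofs
also give the following properties of \eqref{BT}.

\begin{corollary}\label{cor-BT}
The homoclinic loop of \eqref{BT} at $b=b^*(\mu)$ projects onto the interval
$[-\mu\vartheta(\mu),\mu]$ of the $x$-axis, where $\vartheta$ is an increasing
homeomorphism of $(0,\infty)$ onto $(2,3)$. Given $\xi<-1<\zeta<1$, there is a
pair $(\mu,b)$ for which a periodic orbit projects onto $[\mu\xi,\mu\zeta]$ if
and only if
\[
\xi^2+\xi\zeta+\zeta^2>3\qquad\text{and}\qquad \xi+\zeta>-2,
\]
and this pair is then unique.
\end{corollary}

The main step is to show that wherever the two connection curves meet, the ray
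from the origin of the parameter plane separates their tangents, always in the
same order. We prove this by expressing the two slopes through the sum and the
difference of the upper and lower branches of the separatrix cycle.

Section~\ref{sec2} states the general results on Li\'enard systems that we
need, and Section~\ref{sec3} proves them. Section~\ref{sec4} deduces
Theorems~\ref{thm-bif}--\ref{thm-gen} and Corollary~\ref{cor-BT}. No result of
\cite{CSTW} is used in the proofs.

\section{Preliminary results}\label{sec2}

Let $\Phi$, $w$ and $u$ be real polynomials, and consider
\begin{equation}\label{sys}
\dot x=y,\qquad \dot y=\Phi(x)+B(x)y,\qquad
B(x):=w(x)\bigl(b_0-\beta u(x)\bigr),
\end{equation}
on a strip $x_-\le x\le x_+$, with $(b_0,\beta)\in\mathbb R^2$. We assume that,
for some $r\in(x_-,x_+)$,
\begin{itemize}
\item[\textbf{(H1)}] $w>0$ and $u'>0$ on $(x_-,x_+)$;
\item[\textbf{(H2)}] $\Phi=w\,(u(r)-u)\,\gamma$, where $\gamma$ is continuous,
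positive and strictly decreasing on $(x_-,x_+)$;
\item[\textbf{(H3)}] $\Phi(x_+)$ and $\Phi'(x_+)$ are not both zero.
\end{itemize}
Then $\Phi>0$ on $(x_-,r)$, $\Phi<0$ on $(r,x_+)$, and $\Phi'(r)<0$. The trace
$B(r)$ at the equilibrium $(r,0)$ vanishes on the line
$b_0=h(\beta):=\beta u(r)$.

Let $x_-\le\xi<r<\zeta\le x_+$. An \emph{upper arch} on $[\xi,\zeta]$ is a
positive solution of
\begin{equation}\label{orb}
p'=\Phi/p+B
\end{equation}
on $(\xi,\zeta)$ that tends to zero at both ends. A \emph{lower arch} $q$ is
defined in the same way with $-B$ in place of $B$. Thus $y=p(x)$ and $y=-q(x)$
are orbit arcs. A pair of upper and lower arches on the same interval is a
\emph{contour}. The periodic orbits in the open strip are precisely the contours
with $x_-<\xi$ and $\zeta<x_+$. Put
\[
I(\xi,\zeta):=\int_\xi^\zeta\Phi\,dx,\qquad
J(\xi,\zeta):=\int_\xi^\zeta w\,(u-u(r))\,dx .
\]
By (H2),
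\begin{equation}\label{IJ}
I+\gamma(r)J=\int_\xi^\zeta w\,(u(r)-u)(\gamma-\gamma(r))\,dx>0,
\end{equation}
so $I\le0$ implies $J>0$. For an arch $p$, upper or lower, write
\[
K_p(x):=\exp\int_r^x\frac{\Phi}{p^2}\,dt .
\]

\begin{prop}\label{prop-arch}
For every $\xi$, $\zeta$ and $\beta\in\mathbb R$ there is exactly one value
$b_0=U(\xi,\zeta;\beta)$ with an upper arch $p$ on $[\xi,\zeta]$. There is
exactly one value with a lower arch $q$, namely
$b_0=V(\xi,\zeta;\beta):=-U(\xi,\zeta;-\beta)$. Moreover:
\begin{itemize}
\item[(a)] $U$ and $V$ are continuous. In each of $\xi$ and $\zeta$, the
function $U$ is strictly increasing and $V$ is strictly decreasing.
\item[(b)] For fixed $\beta$ and $\xi$, one has $U<h<V$ when $\zeta$ is close to
$r$. For fixed $\beta$ and $\zeta$, one has $V<h<U$ when $\xi$ is close to $r$.
\item[(c)] $K_p$ and $K_q$ increase from $0$ to $1$ on $(\xi,r]$ and decrease
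from $1$ to $0$ on $[r,\zeta)$. The functions $U$ and $V$ are $C^1$ in $\beta$,
with derivatives
\begin{equation}\label{slope}
U'=\frac{\int_\xi^\zeta wuK_p\,dx}{\int_\xi^\zeta wK_p\,dx},\qquad
V'=\frac{\int_\xi^\zeta wuK_q\,dx}{\int_\xi^\zeta wK_q\,dx}.
\end{equation}
\end{itemize}
\end{prop}

\begin{theorem}[Transversality at a contour]\label{thm-key}
Suppose that $\beta>0$ and that \eqref{sys} has a contour on $[\xi,\zeta]$, so
that $b_0=U=V$. Then $\beta u(r)<b_0<\beta u(\zeta)$, $I(\xi,\zeta)>0$, and
\begin{equation}\label{key}
V'(\beta)<\frac{b_0}{\beta}<U'(\beta).
\end{equation}
If the contour is a periodic orbit in the open strip, it is hyperbolic and
stable.
\end{theorem}

\begin{theorem}[Order of the connection curves]\label{thm-order}
Fix $\xi$ and $\zeta$, and let $\beta>0$ vary.
\begin{itemize}
\item[(i)] If $I<0$, then $U>\max\{h,V\}$, and $V-h$ has the sign of
$\beta-\beta_H$ for some $\beta_H>0$.
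\item[(ii)] If $I=0$, then $h<V<U$.
\item[(iii)] If $I>0$ and $J>0$, then $V>h$, and there are
$0<\beta_H<\beta_*$ such that $U-h$ has the sign of $\beta-\beta_H$ and $U-V$
has the sign of $\beta-\beta_*$.
\item[(iv)] If $J\le0$, then $U<h<V$.
\end{itemize}
All the zeros $\beta_H$ and $\beta_*$ are simple.
\end{theorem}

\begin{prop}\label{prop-cycle}
Let $\beta>0$, and let $U,V$ refer to the interval $[x_-,x_+]$. There is exactly
one value $b_0=\varphi(\beta)$ for which a contour touches the boundary of the
strip. The function $\varphi$ is continuous, and $\varphi>h$.
\begin{itemize}
\item If $V<U$, the contour touches only $x=x_-$, and $V<\varphi<U$.
\item If $U<V$, it touches only $x=x_+$, and $U<\varphi<V$.
\item If $U=V$, it touches both lines, and $\varphi=U$.
\end{itemize}
The open strip contains a periodic orbit if and only if $h<b_0<\varphi$, and it
never contains two.
\end{prop}

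\begin{remark}
Propositions~\ref{prop-arch} and~\ref{prop-cycle} are of the kind familiar from
rotated-vector-field theory \cite[Chapter 4]{ZDHD}. For \eqref{main} their main
assertions, including \eqref{slope}, are in \cite{CSTW}. Uniqueness of the
limit cycle under monotonicity of the quotient of damping and restoring force
goes back to Zhang \cite{Zh}. The half-width and midpoint variables of
Subsection~\ref{ss-key}, their differential equation, and the multiplier
formula \eqref{div} appear, in other notation, in \cite{OAI} and \cite{CCT},
where they serve to count limit cycles. The new point in
Theorem~\ref{thm-key} is that these variables also control the parameter
derivatives in \eqref{key}.
\end{remark}

\section{Proofs of Theorems~\ref{thm-key} and~\ref{thm-order} and
Propositions~\ref{prop-arch} and~\ref{prop-cycle}}\label{sec3}

\subsection{Proof of Proposition~\ref{prop-arch}}

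Let $P$ and $\tilde P$ be positive solutions of \eqref{orb} on one side of $r$,
for damping terms $B$ and $\tilde B$. Their difference satisfies a linear
equation. For $x$ between $x_0$ and $r$ it gives
\begin{equation}\label{diff}
\begin{gathered}
(\tilde P-P)(x)=(\tilde P-P)(x_0)\,e(x_0,x)
+\int_{x_0}^x(\tilde B-B)(t)\,e(t,x)\,dt,\\
e(t,x):=\exp\Bigl(-\int_t^x\frac{\Phi}{P\tilde P}\Bigr)\le1 .
\end{gathered}
\end{equation}
Hence there is at most one positive solution $P_\xi$ on $(\xi,r)$ that vanishes
at $\xi$, and at most one positive solution $P_\zeta$ on $(r,\zeta)$ that
vanishes at $\zeta$. For $B=0$ these are $W_a(x):=(2\int_a^x\Phi)^{1/2}$, with
$a=\xi,\zeta$. So \eqref{diff} yields
\begin{equation}\label{W}
|P_a(x)-W_a(x)|\le\Bigl|\int_a^x|B|\,dt\Bigr| .
\end{equation}
It also shows that $P_\xi\le W_\xi$ if $B\le0$ on $(\xi,r)$, and that
$P_\zeta\le W_\zeta$ if $B\ge0$ on $(r,\zeta)$.

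If $\Phi(a)\ne0$, then $P_a$ exists: it is an arc of the orbit through $(a,0)$,
which cannot return to the $x$-axis before reaching $x=r$. If $\Phi(a)=0$, then
$a=x_\pm$, and $P_a$ is the increasing limit of $P_{a'}$ as $a'\to a$. This limit
vanishes at $a$ by \eqref{W}.

The limit $P_a(r)\ge0$ exists because $P_a-\int B$ is monotone and bounded. By
\eqref{diff} and \eqref{W}, it is continuous in $(a,b_0,\beta)$ and tends to zero
as $a\to r$. If $P_\xi(r)=0$, an orbit tends to $(r,0)$ in forward time without
spiralling. The linear part there has positive determinant, so this forces
$B(r)<0$. In the same way $P_\zeta(r)=0$ forces $B(r)>0$. Put
\[
d:=P_\xi(r)-P_\zeta(r).
\]
At a zero of $d$ both terms are positive, so the zeros of $d$ correspond exactly
to upper arches.

By \eqref{diff}, $d$ is nondecreasing in $b_0$. For large $b_0$ we have $B\ge0$,
so $d\ge\int_\xi^rB-W_\zeta(r)>0$. Similarly $d<0$ for large $-b_0$. Near a zero
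of $d$, take $x=r$ in \eqref{diff}, let $x_0$ tend to the endpoint, and divide
by the increment of the parameter. Dominated convergence shows that $d$ is $C^1$
in $(b_0,\beta)$ and that, at the zero,
\[
\frac{\partial d}{\partial b_0}=\int_\xi^\zeta wK_p\,dx>0,\qquad
\frac{\partial d}{\partial\beta}=-\int_\xi^\zeta wuK_p\,dx .
\]
Thus the zero $b_0=U$ is unique and continuous, and the first formula in
\eqref{slope} holds. Replacing $(b_0,\beta)$ by $(-b_0,-\beta)$ gives the
statements on $V$. Writing $Q_a$ for the solution $P_a$ with $-B$ in place of
$B$, we record that
\begin{equation}\label{signs}
\operatorname{sgn}\bigl(P_\xi(r)-P_\zeta(r)\bigr)=\operatorname{sgn}(b_0-U),
\qquad
\operatorname{sgn}\bigl(Q_\xi(r)-Q_\zeta(r)\bigr)=\operatorname{sgn}(V-b_0).
\end{equation}

Distinct orbits do not meet, so at a zero of $d$ an increase of $\xi$ or $\zeta$
makes $d$ negative. This proves (a). For (b), take $b_0=h$. Then $B(r)=0$, so
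$P_a(r)$ and $Q_a(r)$ are positive, and they tend to zero as $a\to r$. Now apply
\eqref{signs}.

It remains to show that $K_p\to0$ at both ends. Near $\xi$, condition (H2) gives
$w=O(\Phi)$, so $\int_\xi^x|B|=O(W_\xi^2)$. Near $\zeta$, conditions (H2) and
(H3) give $\zeta-x=O(W_\zeta)$. In both cases $p=O(W_a)$ by \eqref{W}. Since
$\Phi/W_a^2=W_a'/W_a$, the integral of $\Phi/p^2$ diverges at $a$. The same
argument applies to $q$. \qed

\subsection{Proof of Theorem~\ref{thm-key}}\label{ss-key}

Let $p$ and $q$ be the two arches, and set
\[
S:=p+q,\qquad \delta:=\frac{p-q}{p+q}\in(-1,1),\qquad
Y:=p^2-q^2=S^2\delta,\qquad \chi:=\frac B\Phi .
\]
From $p'=\Phi/p+B$ and $q'=\Phi/q-B$ we obtain
\begin{equation}\label{SY}
S'=\frac{\Phi S}{pq},\qquad Y'=2BS,\qquad 4pq=S^2(1-\delta^2).
\end{equation}
So $S$ increases from $0$ to $S_0:=S(r)$ on $(\xi,r)$ and decreases back to $0$
on $(r,\zeta)$. We use $S$ as the independent variable on each of these
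intervals, with index $1$ for the left one and index $2$ for the right one. Then
\begin{equation}\label{YS}
\frac{dY_i}{dS}=\frac12\chi_iS^2(1-\delta_i^2),\qquad 0<S<S_0 .
\end{equation}

\begin{lemma}\label{lem-delta}
One has $b_0=\beta u(c)$ for some $c\in(r,\zeta)$. On $(0,S_0)$ one has
$0<\delta_1<\delta_2$, and $\delta_1$ is strictly increasing.
\end{lemma}

\begin{proof}
Since $Y$ vanishes at $\xi$ and $\zeta$ and $Y'=2BS$, the function $B$ changes
sign. Hence $B=\beta w(u(c)-u)$ for some $c\in(\xi,\zeta)$, and $Y>0$ on
$(\xi,\zeta)$. By (H2),
\begin{equation}\label{chi}
\chi=\frac\beta\gamma\cdot\frac{u(c)-u}{u(r)-u}.
\end{equation}
The function $Z:=Y_2-Y_1$ tends to zero at $S=0$ and at $S=S_0$. By \eqref{YS},
\begin{equation}\label{Z}
\frac{d}{dS}(MZ)=\frac12MS^2(1-\delta_2^2)(\chi_2-\chi_1),\qquad
M(S):=\exp\Bigl(-\frac12\int_S^{S_0}\chi_1(\delta_1+\delta_2)\Bigr).
\end{equation}
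The integral converges at $S_0$ because $\chi\,dS=B(1/p+1/q)\,dx$. Its integrand
is positive for small $S$, so $M$ is bounded. Thus $MZ$ also tends to zero at
both ends.

If $c\le r$, then \eqref{chi} and (H2) give $\chi_1<\beta/\gamma(r)<\chi_2$.
Then $MZ$ is strictly increasing, which is impossible. So $c>r$.

On each of $(\xi,r)$ and $(c,\zeta)$, both factors in \eqref{chi} are now
positive and strictly increasing in $x$. On $(r,c]$ we have $\chi\le0$. Hence
$\chi_1$ is positive and strictly increasing in $S$, while $\chi_2$ is strictly
decreasing in $S$ until it vanishes, and is negative afterwards. Therefore
$\chi_2-\chi_1$ has at most one zero, where it passes from positive to negative.
By \eqref{Z}, $MZ$ first increases and then decreases. So $Z>0$, that is,
$\delta_2>\delta_1$.

Finally, \eqref{YS} can be written as
\begin{equation}\label{G}
S\frac{d\delta_i}{dS}=(1-\delta_i^2)G_i,\qquad
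G_i:=\frac12S\chi_i-\frac{2\delta_i}{1-\delta_i^2}.
\end{equation}
Since $\chi_1$ is bounded near $S=0$, we have $Y_1=O(S^3)$, so $\delta_1\to0$.
As $\delta_1>0$, the function $G_1$ is positive at points arbitrarily close to
$0$. At any zero of $G_1$ we have $dG_1/dS=\frac12\,d(S\chi_1)/dS>0$. So $G_1$
cannot vanish after being positive, and $G_1>0$ throughout.
\end{proof}

The lemma gives the bounds on $b_0$. Together with \eqref{SY} it also gives
\[
I=\int_\xi^\zeta\frac{pq}{S}\,S'\,dx
=\frac14\int_0^{S_0}S\,(\delta_2^2-\delta_1^2)\,dS>0 .
\]

We turn to \eqref{key}. By \eqref{slope}, it is equivalent to
\begin{equation}\label{two}
\int_\xi^\zeta BK_p\,dx<0<\int_\xi^\zeta BK_q\,dx .
\end{equation}
By \eqref{SY},
\begin{equation}\label{KS}
\frac{K_p'}{K_p}=\frac{1-\delta}{1+\delta}\,\frac{S'}S,\qquad
\frac{K_q'}{K_q}=\frac{1+\delta}{1-\delta}\,\frac{S'}S .
\end{equation}
Both kernels equal $1$ at $S=S_0$, and $\delta_1<\delta_2$. Integrating
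\eqref{KS} from $S$ to $S_0$ therefore gives
\begin{equation}\label{Kcomp}
K_{p,1}(S)<K_{p,2}(S),\qquad K_{q,1}(S)>K_{q,2}(S),\qquad 0<S<S_0 .
\end{equation}
For $K=K_p$ or $K=K_q$, substitute $B=Y'/(2S)$ and integrate by parts. The
boundary term $\frac12K(p-q)$ vanishes, so $\int BK=-\frac12\int Y\,(K/S)'$. Put
$\psi(\delta):=\delta^2/(1+\delta)$, which is positive and increasing on
$(0,1)$. Using \eqref{KS}, we find
\[
\int_\xi^\zeta BK_p\,dx=\int_\xi^\zeta K_p\,\psi(\delta)\,S'\,dx,\qquad
\int_\xi^\zeta BK_q\,dx=-\int_\xi^\zeta S\,\psi(\delta)\,K_q'\,dx .
\]
In the first integral we match the two sides at equal values of $S$. By
Lemma~\ref{lem-delta} and \eqref{Kcomp}, it equals
\[
\int_0^{S_0}\bigl[K_{p,1}\psi(\delta_1)-K_{p,2}\psi(\delta_2)\bigr]\,dS<0 .
\]
In the second we match them at equal values of $K_q$. For $\kappa\in(0,1)$
define $S_i=S_i(\kappa)$ by $K_{q,i}(S_i)=\kappa$. By \eqref{Kcomp} we have
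$S_2>S_1$, so Lemma~\ref{lem-delta} gives
$\delta_2(S_2)>\delta_1(S_2)>\delta_1(S_1)$. The second integral thus equals
\[
\int_0^1\bigl[S_2\,\psi(\delta_2(S_2))-S_1\,\psi(\delta_1(S_1))\bigr]
\,d\kappa>0 .
\]
This proves \eqref{two}.

Suppose finally that $x_-<\xi$ and $\zeta<x_+$. Both $\chi_i$ are then bounded
near $S=0$, so $\delta_i=O(S)$. We solve \eqref{G} for $\chi_i$ and use that
$\delta_1$ and $\delta_2$ agree at both ends of $(0,S_0)$. The integral of the
divergence over one period is
\begin{equation}\label{div}
\oint B\,dt=\int_0^{S_0}(\chi_1-\chi_2)\,dS
=4\int_0^{S_0}\Bigl(\frac{\delta_1}{1-\delta_1^2}
-\frac{\delta_2}{1-\delta_2^2}\Bigr)\frac{dS}S<0 .
\end{equation}
So the orbit is hyperbolic and stable. \qed

\subsection{Proof of Theorem~\ref{thm-order}}

Fix $\xi$ and $\zeta$, and put $\Theta(\beta):=U(\beta)-h(\beta)$ for all real
$\beta$. Then $V(\beta)-h(\beta)=-\Theta(-\beta)$. The next lemma extends a
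result of \cite{CSTW} for \eqref{main}, where the two sides are also matched at
equal values of the kernel.

\begin{lemma}\label{lem-hopf}
If $\Theta(\beta)=0$, then $\Theta'(\beta)>0$. If in addition $\beta\ge0$, then
$J>0$.
\end{lemma}

\begin{proof}
Let $p$ be the upper arch and $K:=K_p$. Here $B=\beta\Phi/\gamma$. By
\eqref{slope}, we have to show that $T:=\int_\xi^\zeta(\Phi/\gamma)K\,dx$ is
negative. Use $\kappa=K$ as the variable on each side of $r$, with indices $1$
and $2$ as before. Note that $\gamma_1>\gamma_2$.

If $\beta=0$, then $p=p(r)K$, and
$T=p(r)^2\int_0^1\kappa^2(1/\gamma_1-1/\gamma_2)\,d\kappa<0$. Let $\beta\ne0$.
From $(K/p)'=-BK/p^2=-\beta K'/\gamma$ we get
\[
\frac{\kappa}{p_i(\kappa)}=\frac1{p(r)}+\beta\int_\kappa^1\frac{dt}{\gamma_i(t)},
\]
so $\beta(p_1-p_2)>0$. Since $BK=p'K-pK'$, integration by parts gives
$\beta T=-2\int_0^1(p_1-p_2)\,d\kappa$. Hence $T<0$.

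For $\beta\ge0$, the equation $pp'=w(u(r)-u)(\gamma+\beta p)$ shows that $p$
increases on $(\xi,r)$ and decreases on $(r,\zeta)$. Taking $p$ as the variable
on each side, we obtain
\[
J=\int_0^{p(r)}\Bigl(\frac p{\gamma_2+\beta p}-\frac p{\gamma_1+\beta p}\Bigr)
\,dp>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-large}
For all large $\beta$ one has $V>h$. If $J>0$, then also $U>V$ for all large
$\beta$.
\end{lemma}

\begin{proof}
Let $\beta>0$, take $b_0=h$, and put $\eta:=\gamma(r)/\beta$. Both $Q_\xi$ and
$Q_\zeta$ satisfy
\[
Q'=\frac{\Phi}{\gamma Q}\,(\gamma-\beta Q).
\]
On $(r,\zeta)$ we have $Q'>0$ whenever $Q\ge\eta$. Since $Q_\zeta$ vanishes at
$\zeta$, it follows that $Q_\zeta(r)\le\eta$. Suppose $V\le h$. Then
$Q_\xi(r)\le\eta$ by \eqref{signs}. On $(\xi,r)$ we have
\[
(Q-\eta)'\ge-\frac{\beta\Phi}{\gamma Q}(Q-\eta),
\]
so if $Q_\xi>\eta$ at some point, then $Q_\xi(r)>\eta$. Hence $Q_\xi\le\eta$ on
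$(\xi,r)$, and
\[
\frac{\gamma(r)^2}{2\beta^2}\ge\frac{Q_\xi(r)^2}2
\ge\int_\xi^r\Phi\Bigl(1-\frac{\gamma(r)}\gamma\Bigr)\,dx>0 .
\]
This bounds $\beta$ and proves the first assertion.

Now let $J>0$. Choose $c\in(r,\zeta)$ so close to $r$ that
$\int_\xi^\zeta w(u(c)-u)\,dx<0$, and take $b_0=\beta u(c)$. Then $B\ge0$ on
$(\xi,c)$. From \eqref{W} and \eqref{orb} we get
\[
P_\xi(r)-P_\zeta(r)\le W_\xi(r)+\int_\xi^\zeta B\,dx,\qquad
Q_\xi(r)-Q_\zeta(r)\le W_\xi(r)-\int_r^cB\,dx .
\]
Both right-hand sides tend to $-\infty$ as $\beta\to\infty$. By \eqref{signs},
$V<\beta u(c)<U$ for large $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-order}]
We use the fact that a $C^1$ function on an interval whose derivative is
positive at each of its zeros has at most one zero. At $\beta=0$, integration of
$pp'=\Phi+Bp$ gives $I+U(0)\int_\xi^\zeta wp\,dx=0$. Hence
$\Theta(0)=U(0)=-V(0)$ has the sign of $-I$.

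Suppose $J\le0$. Then $I>0$ by \eqref{IJ}, so $\Theta(0)<0$. By
Lemma~\ref{lem-hopf}, $\Theta$ has no zero in $[0,\infty)$. It has no negative
zero either, since it would stay positive after that zero. So $\Theta<0$ on
$\mathbb R$, which is (iv).

Suppose $J>0$. By Lemma~\ref{lem-large}, $\Theta$ is negative near $-\infty$ and
positive near $+\infty$. By Lemma~\ref{lem-hopf}, it has exactly one zero
$\beta_0$, which is simple and has the sign of $I$. Thus $U-h$ has the sign of
$\beta-\beta_0$, and $V-h$ has the sign of $\beta+\beta_0$. Put
$\beta_H:=|\beta_0|$.

If $I\le0$, then $U-V$ has no positive zero by Theorem~\ref{thm-key}. So $U>V$
for all $\beta>0$ by Lemma~\ref{lem-large}. This proves (i) and (ii).

If $I>0$, then $U-V$ is negative at $0$ and positive for large $\beta$. By
\eqref{key}, its derivative is positive at each positive zero. So it has exactly
one positive zero $\beta_*$, which is simple. At $\beta_*$ we have $U>h$ by
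Theorem~\ref{thm-key}, so $\beta_*>\beta_H$. This proves (iii).
\end{proof}

\subsection{Proof of Proposition~\ref{prop-cycle}}

By Theorem~\ref{thm-key}, all periodic orbits in the open strip are hyperbolic
and stable, and they all surround $(r,0)$. If there were two, the
Poincar\'e--Bendixson theorem for the reversed flow would give a periodic orbit
between them that is not stable. So there is at most one.

Contours correspond to zeros of
$N(\xi,\zeta):=U(\xi,\zeta;\beta)-V(\xi,\zeta;\beta)$. By
Proposition~\ref{prop-arch}, $N$ is continuous and strictly increasing in each
variable. It is negative for $\zeta$ near $r$ when $\xi$ is fixed, and positive
for $\xi$ near $r$ when $\zeta$ is fixed.

Consider the path on which first $\xi=x_-$ and $\zeta$ runs from $r$ to $x_+$,
and then $\zeta=x_+$ and $\xi$ runs from $x_-$ to $r$. Along it $N$ increases
strictly from negative to positive values. So $N$ has exactly one zero
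$(\xi_0,\zeta_0)$ on the path, and this zero depends continuously on $\beta$.
Define
\[
\varphi:=U(\xi_0,\zeta_0;\beta)=V(\xi_0,\zeta_0;\beta).
\]
The sign of $N(x_-,x_+)$ tells us on which part of the path the zero lies.
Proposition~\ref{prop-arch}(a) then gives the three alternatives.

The remaining zeros of $N$ form the graph of a continuous decreasing function
$\zeta(\xi)$ on $(\xi_0,r)$, with limits $\zeta_0$ at $\xi_0$ and $r$ at $r$.
They correspond to the periodic orbits. The function
$b(\xi):=U(\xi,\zeta(\xi);\beta)$ is continuous, and it is injective by
uniqueness of the periodic orbit. By Theorem~\ref{thm-key},
$h<b(\xi)<\beta u(\zeta(\xi))$. Its limits at $\xi_0$ and $r$ are therefore
$\varphi$ and $h$, and its range is $(h,\varphi)$. \qed

\section{Proof of the bifurcation and phase-portrait classifications in
Theorems~\ref{thm-bif}--\ref{thm-gen}}\label{sec4}

\subsection{The case of arbitrary degree}

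We first prove Theorem~\ref{thm-gen}. System \eqref{gen} has the form
\eqref{sys} with $w=x^s$, $u=x^{n-s}$ and $[x_-,x_+]=[0,R]$. The numbers $I$ and
$J$ of the theorem are $I(0,R)$ and $J(0,R)$. Condition (H1) is clear. By
Descartes' rule, $r$ and $R$ are simple and are the only positive zeros of
$\Phi$. This gives (H3), and $\Phi>0$ on $(R,\infty)$.

For (H2), write
\[
\gamma(x)=\frac{a_0+a_1x^{l-k}+a_2x^{m-k}}{r^{l-k}-x^{l-k}}\cdot
\frac{x^k(r^{l-k}-x^{l-k})}{x^s(r^{n-s}-x^{n-s})}.
\]
As a function of $x^{l-k}$, the first numerator is strictly convex and vanishes
at $r^{l-k}$. So the first factor is minus a divided difference of a strictly
convex function, and it is strictly decreasing. It vanishes at $R$, hence is
positive on $(0,R)$.

The second factor is a positive multiple of
$\sum_{j=k}^{l-1}t^j\big/\sum_{j=s}^{n-1}t^j$, where $t=x/r$. The expression
$t\frac d{dt}\log\sum t^j$ is the mean of the exponents $j$ with weights $t^j$.
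This mean does not decrease when we add larger exponents or remove the smallest
ones. Since $l\le n$ and $k\le s$, the second factor is nonincreasing. This
proves (H2).

The arches on $[0,R]$ are the two heteroclinic connections. A periodic orbit in
$x>0$ has $\Phi>0$ at its leftmost point and $\Phi<0$ at its rightmost point, so
it lies in $0<x<R$. Theorem~\ref{thm-order}, Proposition~\ref{prop-cycle} and
\eqref{IJ} now give the four cases, the order of the curves in each case, and
transversality. With Theorem~\ref{thm-key} they give assertion (i) of
Theorem~\ref{thm-dyn}. The order of the curves determines the last column of the
table. Each nonempty region lies between two continuous graphs, or on one side
of a continuous graph, over an interval of values of $\beta$. Hence it is
connected.

By reversibility, an orbit that crosses the $y$-axis is its own mirror image.
The rightmost point of a periodic orbit of this kind is $(\zeta,0)$ with
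$r<\zeta<R$. By \eqref{signs}, the upper and lower arcs ending at $(\zeta,0)$
both cross the $y$-axis if and only if
\[
V(0,\zeta;\beta)<b_0<U(0,\zeta;\beta).
\]
By Proposition~\ref{prop-arch}(a), these $\zeta$ form an interval, which is
nonempty exactly when $V<b_0<U$. This proves assertion (ii) of
Theorem~\ref{thm-dyn}.

It remains to find the limit sets in the table. The initial arcs of
$\Gamma_O^u$, $\Gamma_4^s$, $\Gamma_O^s$ and $\Gamma_4^u$ are the graphs of
$P_0$, $P_R$, $-Q_0$ and $-Q_R$. By \eqref{signs}:
\begin{itemize}
\item if $b_0>U$, then $\Gamma_O^u$ leaves the strip $0<x<R$ through $x=R$; if
$b_0<U$, then $\Gamma_4^s$ leaves it through $x=0$;
\item if $b_0<V$, then $\Gamma_O^s$ leaves the strip through $x=R$; if $b_0>V$,
then $\Gamma_4^u$ leaves it through $x=0$.
\end{itemize}
Here stable separatrices are followed backward in time. A half-orbit that leaves
through $x=R$ never returns to the $x$-axis, because $\Phi>0$ for $x>R$, and it
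is unbounded. A separatrix that leaves through $x=0$ ends at the mirror image of
its saddle.

Let $b_0<\varphi$, with $b_0$ different from $h$, $U$ and $V$. There are three
possibilities.

If $b_0<\min\{U,V\}$, the first arcs of $\Gamma_O^u$ and $\Gamma_4^u$ bound,
with two segments of the $x$-axis, a positively invariant region.

If $V<b_0<\varphi<U$, let $[0,\zeta_0]$ carry the contour at $b_0=\varphi$.
Applying \eqref{signs} on this interval, we see that $\Gamma_O^u$ reaches the
$x$-axis to the left of $\zeta_0$, and $\Gamma_O^s$ reaches it between $\zeta_0$
and $R$. So $\Gamma_O^u$ is trapped in the strip, while $\Gamma_O^s$ passes above
it and crosses the $y$-axis.

If $U<b_0<\varphi<V$, the same argument on $[\xi_0,R]$ shows that $\Gamma_4^u$ is
trapped, while $\Gamma_4^s$ passes below it and crosses $x=R$.

In all three cases both stable separatrices leave the strip. Hence the
$\omega$-limit set of a trapped separatrix contains neither $O$ nor $E_4^+$. By
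the Poincar\'e--Bendixson theorem, it is $C$ when $b_0>h$ and $E_3^+$ when
$b_0<h$. For $b_0>\varphi$ the same reasoning applies with time reversed. There
is then no periodic orbit in the strip, so every trapped stable separatrix comes
from $E_3^+$. This gives the table and completes the proof of
Theorem~\ref{thm-gen}. \qed

\begin{remark}\label{rem-sharp}
The conclusions fail for some coefficients whenever $k+l>s+n$. Take
$\Phi=x^k-(1+\varepsilon)x^l+\varepsilon x^m$ with small $\varepsilon>0$, so that
$r=1$. As $\varepsilon\to0$,
\[
\gamma'(1)/\gamma(1)\to(k+l-s-n)/2>0 .
\]
The change $(x,y,t)\mapsto(-x,y,-t)$ turns \eqref{sys} into a system of the same
form, with $-\Phi(-x)$, $w(-x)$, $-u(-x)$, $\gamma(-x)$ and $-b_0$ in place of
$\Phi$, $w$, $u$, $\gamma$ and $b_0$. On a small interval around $-1$, the new
system satisfies (H1)--(H3). By Proposition~\ref{prop-cycle}, the original system
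has an unstable limit cycle around $E_3^+$ for $b_0$ slightly below $h$, contrary
to Theorem~\ref{thm-dyn}(i). So the exponent condition is optimal when $k=s$ or
$l=n$. We make no claim in the remaining range, where $k+l\le s+n$ but $k>s$ or
$l>n$.
\end{remark}

\subsection{The case $\Omega_{14}$}

System \eqref{main} is \eqref{gen} with $(k,l,m)=(1,3,5)$ and $(s,n)=(1,3)$. Here
\[
I=\frac{a_2R^4}{12}(3r^2-R^2)=-\frac{R^4}{12}\bigl(a_1+2\sqrt\Delta\bigr),\qquad
J=\frac{R^2}4(R^2-2r^2)=\frac{R^2}{8a_2}\bigl(a_1+3\sqrt\Delta\bigr).
\]
So Theorem~\ref{thm-gen} gives Theorem~\ref{thm-dyn}, and all of
Theorem~\ref{thm-bif} except the description of $\beta_H$ and $\beta_*$. To
obtain this description, put
\[
z=\frac{2a_2x^2+a_1}{\sqrt\Delta},\qquad v=\frac{4a_2}{\Delta^{3/4}}\,y,\qquad
\hat\beta=\frac{\Delta^{1/4}}{2a_2}\,\beta,\qquad
\hat b_0=\Delta^{-1/4}\Bigl(b_0+\frac{a_1\beta}{2a_2}\Bigr).
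\]
This maps the orbits of \eqref{main} in $x>0$ onto the orbits in $z>-\theta$ of
\begin{equation}\label{ref}
\dot z=v,\qquad \dot v=z^2-1+(\hat b_0-\hat\beta z)v .
\end{equation}
The interval $[0,R]$ becomes $[-\theta,1]$, and the Hopf lines correspond. System
\eqref{ref} satisfies (H1)--(H3) on every interval $[-\theta,1]$ with $\theta>1$,
with $r=-1$, $w=1$, $u=z$ and $\gamma=1-z$. For this system,
\begin{equation}\label{IJref}
I(\xi,\zeta)=\frac{\zeta-\xi}3\,(\xi^2+\xi\zeta+\zeta^2-3),\qquad
J(\xi,\zeta)=\frac{\zeta-\xi}2\,(\xi+\zeta+2).
\end{equation}
In particular, $I(-\theta,1)$ has the sign of $\theta-2$, and $J(-\theta,1)$ has
the sign of $3-\theta$.

For $1<\theta<3$, let $\tau_H(\theta)$ be the zero $\beta_0$ of $\Theta$ on
$[-\theta,1]$ found in the proof of Theorem~\ref{thm-order}. For $2<\theta<3$, let
$\tau_*(\theta)$ be the positive zero of $U-V$. Then $\tau_H(2)=0$ and
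$\tau_H<\tau_*$, and the stated formulas for $\beta_H$ and $\beta_*$ hold.

By Proposition~\ref{prop-arch}(a), $\Theta$ and $U-V$ are strictly decreasing in
$\theta$. As functions of $\hat\beta$ they pass from negative to positive values
at their zeros. Hence $\tau_H$ and $\tau_*$ are strictly increasing.

Fix any real $\hat\beta$. Then $\Theta>0$ for $\theta$ near $1$ by
Proposition~\ref{prop-arch}(b), and $\Theta<0$ for $\theta=3$ by the proof of
Theorem~\ref{thm-order}(iv). So $\tau_H$ maps onto $\mathbb R$. Fix any
$\hat\beta>0$. Then $U-V$ is positive for $\theta=2$ and negative for $\theta=3$,
by Theorem~\ref{thm-order}(ii) and (iv). So $\tau_*$ maps onto $(0,\infty)$. An
increasing bijection between intervals is a homeomorphism, and
Theorem~\ref{thm-bif} follows. \qed

\begin{remark}
The triple $(a_0,a_1,a_2)=(2.9,-3.9,1)$ used in \cite{CSTW} has
$\theta=39/19\in(2,3)$. The heteroclinic cycle located numerically there, near
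$(b_1,b_0)=(-1.1184,1.4033)$, is therefore the only one with $b_1<0$ for these
coefficients, up to reflection in the $y$-axis.
\end{remark}

\subsection{The Bogdanov--Takens system}

The substitution $x=\mu z$, $y=-\mu^{3/2}v$, with time multiplied by
$-\sqrt\mu$, turns \eqref{BT} into \eqref{ref} with $\hat\beta=\sqrt\mu$ and
$\hat b_0=-b/\sqrt\mu$. A contour on $[-\theta,1]$ is a homoclinic loop of the
saddle $(1,0)$. For $\hat\beta>0$, such a contour exists for some $\hat b_0$
exactly when $2<\theta<3$ and $\hat\beta=\tau_*(\theta)$. Hence
$\vartheta(\mu)=\tau_*^{-1}(\sqrt\mu)$, which proves the first assertion of
Corollary~\ref{cor-BT}.

By Theorem~\ref{thm-order}, a contour on $[\xi,\zeta]$ exists for some
$(\hat b_0,\hat\beta)$ with $\hat\beta>0$ if and only if $I>0$ and $J>0$, and this
pair is then unique. With \eqref{IJref}, this proves the second assertion. \qed

\end{document}
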